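\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\newcommand{\Ch}{\mathfrak{Ch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ck}{\omega_1^{ck}}
\newcommand{\dir}[1]{\mathsf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\code}{code}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\begin{center}
{\bf THE OMEGA ONE OF CHESS WITH FINITELY MANY PIECES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\noindent
We prove that every computable ordinal is the game value of a position in infinite chess with finitely many pieces, and that one fixed number of pieces suffices for all these values. The omega one of chess for finite positions is therefore the Church--Kleene ordinal, $\omega_1^{\Ch}=\ck$. This settles the remaining half of a conjecture of Evans and Hamkins, whose other half was proved by Bolan and Tsevas. The construction also shows that the problem of deciding whether white wins a given finite position is $\Pi^1_1$-complete, answering a question of Stanley, and that there is a drawn finite position in which white defeats every hyperarithmetic strategy. The same results hold in three dimensions.
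\vskip 25pt

A position of infinite chess, played with the usual pieces on the board $\Z\times\Z$, may be a forced win for white although black can postpone the loss for as long as he likes. The distance to checkmate is then measured by a transfinite ordinal, the game value of the position. Evans and Hamkins \cite{EH} named the supremum of these values the omega one of chess. They showed that every value is countable, and that the value of a \emph{finite} position, one with finitely many pieces, is less than the Church--Kleene ordinal $\ck$. They conjectured that both bounds are sharp \cite[Conjecture 5]{EH}. Their main theorem realizes every countable ordinal on a three-dimensional board, using infinitely many pieces. Bolan and Tsevas \cite{BT} have since done the same in the plane, again with infinitely many pieces.

In this article we prove the conjecture for finite positions. In our positions white always threatens mate in one, so black must give check on every move. The checks drive the white king around a closed corridor, described in section~\ref{S.corridor}, and the need to find the next check obliges black to execute a program. Two distant queens hold the counters of this program. A bishop, which can be sent arbitrarily far by a discovered check, supplies the infinite branching that transfinite values require. We build the position in section~\ref{S.position} and analyze it in section~\ref{S.play}. Section~\ref{S.consequences} draws the conclusions, and section~\ref{S.three} carries them to three dimensions.

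We use the rules of \cite{EH}. There is no promotion, castling, double pawn step or \emph{en passant} capture. There is no fifty-move or repetition rule, and infinite play is a draw. White pawns move north, in the direction of increasing $y$, and black pawns move south. A square $(x,y)$ is \emph{light} if $x+y$ is even and \emph{dark} otherwise. Distances are counted in king steps.

The subject grew from two MathOverflow questions. W\"astlund \cite{W} asked about transfinite values, and finite positions of value $\omega\cdot k$ appear in the answers. To our recollection, somewhat larger values such as $\omega^2$ have since been reported informally. Stanley \cite{St} asked whether the winner of a finite position is decidable; see also \cite{P}. Brumleve, Hamkins and Schlicht \cite{BHS} proved that mate-in-$n$ is decidable, and conjectured that the general problem is not even arithmetic. For infinite positions in the plane, the value $\omega^4$ was reached in \cite{EHP} before the complete solution in \cite{BT}, which also shows that computable infinite positions attain all values below $\ck$.

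Several of our ideas come from earlier work. From \cite{EH} we take the simulation of a climb through a tree, the driving of a king along a channel by checks, the use of a standing mate threat to restrict the play, and the bishop whose distance bounds a later choice. The counter machines are Minsky's \cite{M}, and the passage from recurring computations to well-foundedness is in the spirit of Harel \cite{H}. We also recall an informal online sketch, by D.~Taranovsky, of a counter-machine simulation on boards of higher dimension; nothing below depends on it.

\section{Finite positions and computable ordinals}\label{S.values}

Game values are defined by recursion. A position in which black has been checkmated has value $0$. With white to move, the value is $\alpha+1$, where $\alpha$ is the least value of a position to which white can move. With black to move, if he has legal moves and all of them lead to positions with values, the value is the supremum of these. A position has a value exactly when white can force a win. When white plays optimally, each of white's moves lowers the value and none of black's raises it. The ordinal $\omega_1^{\Ch}$ is the supremum of the values of finite positions. By \cite[Theorem 4]{EH}, where the argument is credited to Blass and Welch, we have $\omega_1^{\Ch}\le\ck$, and the same bound holds in three dimensions.

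\begin{theorem}\label{T.main}
There is a number $N$ such that every computable ordinal is the game value of a position in infinite chess with at most $N$ pieces. Consequently,
$$\omega_1^{\Ch}=\ck .$$
\end{theorem}

We shall deduce this from the following theorem. A tree is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. In a well-founded tree, $\rank(\sigma)$ is the supremum of $\rank(\tau)+1$ over the children $\tau$ of $\sigma$, and the rank of the tree is the rank of its root.

\begin{theorem}\label{T.trees}
Let $T_0,T_1,\dots$ be a uniformly computable sequence of trees. There is a computable sequence of finite positions $p_0,p_1,\dots$, differing only in the location of one black queen, with the following properties.
\begin{enumerate}
\item If $T_e$ is well-founded, then $p_e$ is a win for white, with value at least the rank of $T_e$.
\item If $T_e$ has an infinite branch, then $p_e$ is a draw.
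\item White has a computable strategy from $p_e$ under which every play is either won by white or is infinite and computes an infinite branch of $T_e$.
\end{enumerate}
\end{theorem}

We first replace the trees by a program. Let $d\ge2$ be an integer, to be chosen later. A \emph{counter} holds a natural number, and there are five \emph{operations} on it, which add respectively
$$3d,\qquad 2d+1,\qquad d-1,\qquad 0,\qquad -d .$$
The operation $3d$ is allowed only when the counter is zero, and no operation may make a counter negative. A \emph{program} is a finite set of instructions. Each instruction specifies one operation for each of two counters and a set of permitted successor instructions. One instruction, the \emph{reset}, has both operations $0$. A \emph{run} is a sequence of instructions, each a permitted successor of the last, whose operations are all allowed. A program refers to the five operations by name, so its size does not depend on $d$.

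\begin{lemma}\label{L.program}
There are a program and a computable function $\code(e,\sigma)$ such that, for every $d\ge2$ and $\sigma\in T_e$, the runs that begin with the reset and with counters $(\code(e,\sigma),0)$ have the following properties.
\begin{enumerate}
\item The counter values with which such a run can first return to the reset are exactly the pairs $(\code(e,\tau),0)$ with $\tau$ a child of $\sigma$ in $T_e$.
\item In an infinite run that never returns to the reset, each counter takes every natural number as a value infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence of operations $(2d+1,-d,-d)$ adds one to a counter. The sequence $(d-1,-d)$ subtracts one, and can be completed exactly when the counter is positive. The sequence $(3d,-d,-d,-d)$ changes nothing, and can be completed exactly when the counter is zero. Programs can therefore simulate ordinary two-counter machines. A conditional jump is represented by two successors, only one of which can be carried through.

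By Minsky's theorem \cite[Chapter 14]{M}, a two-counter machine can simulate any register machine. Between simulated steps it holds $2^{r_1}3^{r_2}5^{r_3}\cdots$ in the first counter and $0$ in the second, where the $r_i$ are the registers. We use registers for a number $m$, for $e$, for $\sigma$, and for scratch work. Let $\code(e,\sigma)$ be the first counter when $m$ and the scratch registers are zero.

After the reset, the program may repeat the following loop any number of times: increase $m$ by one, transfer the first counter to the second one unit at a time, and transfer it back. On leaving the loop, it decides whether $\sigma^\frown m\in T_e$. If not, it reaches an instruction with no successor. If so, it replaces $\sigma$ by $\sigma^\frown m$, clears the other working registers, and resets. This gives statement 1. An infinite run with no further reset stays in the loop, and on the $m$th pass both counters take every value from $0$ to $2^m$.
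\end{proof}

Thus an infinite run describes an infinite branch, provided that after each reset some counter is forbidden some value until the next reset. The bishop will enforce this condition, and black will choose the forbidden value.

\section{A corridor for the white king}\label{S.corridor}

Our position is made by cutting narrow channels in a large solid block of black pawns. Deep inside the block we place the black king, say at $(0,0)$ in local coordinates. We empty the rectangle $|x|\le3$, $2\le y\le6$, and put a white knight at $(0,4)$. The black king is smothered by immobile pawns, and no black move can prevent the knight from mating at $(1,2)$. So \emph{white mates at once if black ever fails to give check}. The knight can never answer a check on the white king. Black is never stalemated, since the pawns on the south edge of the block can move.

Let $\Gamma$ be a simple polygon with long horizontal and vertical sides, whose vertices have even coordinates. The \emph{cells} are the following squares:
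\begin{itemize}
\item the points of $\Gamma$ with both coordinates even, except for the concave vertices;
\item the squares one step outside $\Gamma$ from its points with an odd coordinate.
\end{itemize}
The cells are light. They form a closed zigzag path, the \emph{corridor}, along which the white king will \emph{advance} clockwise. Figure~\ref{F.corridor} shows a convex corner. The pattern at a concave corner is the same, with inside and outside exchanged.

\begin{figure}[ht]
\centering
\begin{minipage}{0.75\textwidth}
\begin{verbatim}
  3    p  b  :  b  p  b  p  b  p  b  p  p  :
  2    +  n  :  n  +  -  +  -  +  -  b  :  p
  1    o  b  o  b  o  b  o  b  o  b  :  b  p
  0    b  o  b  o  b  o  b  o  b  o  b  -  b
 -1    -  +  -  +  -  +  -  +  n  b  o  +  p
 -2    b  p  b  p  b  p  b  p  +  o  b  -  b
 -3    p  p  p  p  p  p  p  b  -  b  o  +  p
 -4    p  p  p  p  p  p  p  p  +  o  b  -  b

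      -9 -8 -7 -6 -5 -4 -3 -2 -1  0  1  2  3
\end{verbatim}
\end{minipage}
\caption{The corridor near a convex vertex at $(0,0)$. Cells are marked {\tt o}, stops {\tt +}, other rail squares {\tt -}, and windows {\tt :}. The letters {\tt b}, {\tt n}, {\tt p} are black bishops, knights and pawns. The straight window is drawn closer to the corner than it will be in the position.}\label{F.corridor}
\end{figure}

Each cell is given one direction from which it can be checked.

A corner cell has a \emph{corner window}. This is an empty diagonal line leading away from the bend, outward at a convex corner and inward at a concave one. A black knight stands on the square diagonally behind the cell.

Certain chosen cells outside $\Gamma$ have a \emph{straight window}, an empty line leading outward perpendicular to $\Gamma$. Black knights stand on both sides of its first square. Cells with windows will be at least $10$ apart, and a window may be finite or infinite.

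Every other cell has a \emph{stop}, the empty dark square next to it at the tip of the zigzag. A maximal row of consecutive stops, with the light squares between them, is a \emph{rail}. Beside a corner window the rail includes one further light square, as in the figure. Each rail has at least two stops and carries one black rook.

All remaining dark squares within distance $2$ of a cell hold black bishops, and the remaining light squares there hold black pawns. No channel other than a window will come within distance $5$ of the corridor. The black pieces that travel in the windows and other channels are called \emph{free}.

\begin{lemma}\label{L.corridor}
Suppose that the white king is on a cell $c$ and not in check, that the rail rooks are on stops, and that every free piece is more than $5$ squares from the corridor or is far from $c$. Then black's only checks are the following.
\begin{enumerate}
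\item If $c$ has a stop, the rook of that rail moves to it.
\item If $c$ has a window, a free piece moves onto the window and attacks $c$ along it, or a piece on the window moves aside and uncovers such an attack.
\item A queen or bishop on the window of a neighboring cell moves down the window into that cell. The king can then capture it, unless another piece protects it along the window.
\end{enumerate}
After a check of type 1, or one of type 2 from a distance, the king can move only to a neighboring cell.
\end{lemma}

\begin{proof}
The argument applies to every rotation of figure~\ref{F.corridor}. The wall bishops are dark and never attack a cell. A light pawn attacks only dark squares after it advances, and no light pawn is diagonally adjacent to a cell. A dark pawn is at distance at least $3$ from the cells, too far to check after one step. The knight behind a corner is immobile. A knight beside a straight window can move only to the third square of that window, where it attacks no cell. A rail rook attacks a cell only from that cell's stop.

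Now follow the lines from $c$ other than its window. The squares visible along them are cells, stops and rail squares. Of these, a free piece can reach only the cell at the foot of its own window, since the square behind that cell is occupied. From there a queen or bishop attacks the two neighboring cells and no others, a rook attacks none, and no wall piece protects it. On each of these lines, at least two black pieces separate $c$ from any piece that could attack along the line. So there are no other discovered checks.

Finally, consider the neighbors of $c$ that are not cells. The bishops among them protect one another. They also guard the stops and the first squares of straight windows. The light rail squares and the knights are guarded by the rail rooks. The first square of a corner window is adjacent to no cell but the corner, and it is attacked by the piece checking along that window.
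\end{proof}

A piece that gives a check of type 2 \emph{serves} the window, and a check of type 3 is an \emph{intrusion}. Consecutive cells will be checked by different pieces, so the cell behind the king is still attacked when he is checked again. Hence the rail rooks drive him steadily forward, and black's difficulty is to serve each window in turn.

\section{A finite position that runs a program}\label{S.position}

Fix the program of lemma~\ref{L.program}, and let $n$ be three times its number of instructions. Put $\ell=100n+101$ and $d=100\ell$. Let $L$ be a multiple of $8$ that is sufficiently large in terms of $n$, and put
$$L'=L+40d,\quad \nu=L+31d-1,\quad \eta=\tfrac12L-1,\quad x_0=\tfrac14L+1,\quad y_0=\tfrac34L+19 .$$
The block of pawns is the finite region
$$\Omega=\{(x,y): -\tfrac18L\le x\le\tfrac98L,\ \ -\tfrac98L\le y\le y_0+1,\ \ y-x\le y_0-x_0+1\}.$$
Every square of $\Omega$ holds a black pawn unless we say otherwise. The black king's chamber is at $(L/2,-L/2)$.

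The polygon $\Gamma$, sketched in figure~\ref{F.layout}, runs east from $(0,0)$ to $C=(L,0)$. It then goes $3\ell+41$ south, $\ell+21$ east to a vertex $D$, and $\ell+21$ south, and continues east along a side called the \emph{terrace}. The terrace ends at the first of five convex vertices $V_\Delta$, one for each operation $\Delta$ in decreasing order. These are joined by steps going south and then east, whose four descents have even and nearly equal lengths. The vertex $V_\Delta$ lies on the line $x-y=L'-2\Delta$, and the last one is $V_{-d}=(L',-2d)$. The polygon closes through $(L',-L)$ and $(0,-L)$.

The inward windows at the concave corners end on the line $x+y=L-d$, where a channel joins them. A black bishop $B$ moves along this channel and serves them in turn.

The outward windows are of two kinds, \emph{ports} and \emph{checkpoints}. Every convex corner window is a port. There are six further free pieces: the counter queens $Q_1$ and $Q_2$, a light-squared bishop $M$ called the \emph{marker}, a rook $R$, a queen $U$ called the \emph{sweeper}, and a queen $P$ called the \emph{pilot}.

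\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,font=\scriptsize]
\draw[very thick] (0,0)--(5,0)--(5,-1.2)--(5.5,-1.2)--(5.5,-1.7)--(10,-1.7)--(10,-1.9)--(10.25,-1.9)--(10.25,-2.1)--(10.5,-2.1)--(10.5,-2.3)--(10.75,-2.3)--(10.75,-2.5)--(11,-2.5)--(11,-5)--(0,-5)--cycle;
\draw[->] (0,0)--(-1,1) node[above]{$\dir{NW}$};
\draw[->] (0,-5)--(-.8,-5.8) node[left]{$\dir{SW}$};
\draw[->] (11,-5)--(11.8,-5.8) node[right]{$\dir{SE}$};
\draw[->] (0,-3.5)--(-1,-3.5) node[left]{$\dir W$};
\draw[->] (11,-3.5)--(12,-3.5) node[right]{$\dir E$};
\draw[->] (9.4,-5)--(9.4,-6) node[right]{$\dir S$};
\foreach \x in {8.8,9,9.2,9.4,9.6} \draw[->] (\x,-1.7)--(\x,1.5);
\node at (9.2,1.8){$\dir N_\Delta$};
\foreach \i in {0,1,2,3,4} \draw[->] (10+.25*\i,-1.7-.2*\i)--++(1.2,1.2);
\node at (12.3,-.5){$\dir{NE}_\Delta$};
\draw[->,dashed] (6.7,-1.2)--(1.6,3.9) node[left]{ramp};
\draw (2.5,0)--(2.5,3) (4,0)--(4,3) (5,0)--(5.6,.6) (5.5,-1.2)--(6.1,-.6);
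\draw (6.1,-1.7)--(6.1,-.3) (6.4,-1.7)--(6.4,-.3) (6.7,-1.7)--(6.7,-1.2) (7.3,-1.7)--(7.3,-1.2) (8.2,-1.7)--(8.2,-1.2);
\draw[dotted,thick] (2.5,3)--(4,3)--(8.2,-1.2)--(6.7,-1.2) (6.1,-.3)--(6.4,-.3);
\foreach \x/\y in {2.5/3,4/3,6.7/-1.2,7.3/-1.2,8.2/-1.2,6.1/-.3,6.4/-.3,6.1/-.6,5.25/.25} \fill (\x,\y) circle (1.4pt);
\node at (2.2,2.85){$u_1$}; \node at (4.3,3.2){$u_2$};
\node at (6.9,-.98){$u_3$}; \node at (7.4,-.98){$u_4$}; \node at (8.45,-1){$u_5$};
\node at (6.1,-.05){$r$}; \node at (6.5,-.02){$r'$};
\node at (5.78,-.6){$A$}; \node at (5.25,.58){$Z$};
\node at (4.75,-.25){$C$}; \node at (5.28,-1.45){$D$};
\node at (2.5,-.28){$G_1$}; \node at (4,-.28){$G_2$};
\node at (5.98,-2){$F$}; \node at (6.38,-2){$F'$}; \node at (6.85,-2){$G_3$};
\node at (7.4,-2){$G_4$}; \node at (8.2,-2){$G_5$};
\node[right] at (.1,-1.6){switchboard};
\end{tikzpicture}
\caption{The polygon and its ports, not to scale. The checkpoints, the pilot's lanes and the inward windows are omitted.}\label{F.layout}
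\end{figure}

\subsection{The counters}

The following ports are called \emph{rays}:
\begin{itemize}
\item the corner windows $\dir{NW}$, $\dir{SW}$, $\dir{SE}$ at $(0,0)$, $(0,-L)$, $(L',-L)$;
\item the corner windows $\dir{NE}_\Delta$ at the vertices $V_\Delta$;
\item straight windows $\dir N_\Delta$ on the terrace, in the columns $x=\nu-2\Delta$;
\item a straight window $\dir S$ on the south side in column $\nu$, and straight windows $\dir E$ and $\dir W$ on the east and west sides in row $-\eta$.
\end{itemize}
They extend out of $\Omega$, and all but two of them are infinite. For an integer $k$, put
$$v_k=y_0-x_0+2+4k,\qquad t_k=y_0+2+2k .$$
The \emph{$k$th diamond} is the square with diagonal sides and center $(\nu,-\eta)$ whose northwest side lies on $y-x=v_k$. The \emph{$k$th rectangle} is $[-t_k,L'+t_k]\times[-L-t_k,t_k]$.

The queen $Q_1$ has value $k$ when she stands at a vertex of the $k$th diamond on $\dir W$, $\dir S$ or $\dir E$. She travels counterclockwise, one side per move. From $\dir E$ she moves along the northeast side $x+y=2\nu+v_k$, prolonged if necessary, to one of the rays $\dir N_\Delta$. The square she reaches satisfies $y-x=v_{k+\Delta}$. Her value is now $k+\Delta$, and she continues to $\dir W$ along the northwest side of the new diamond.

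Similarly, $Q_2$ has value $k$ at a corner of the $k$th rectangle on $\dir{NW}$, $\dir{SW}$ or $\dir{SE}$, and travels counterclockwise. From $\dir{SE}$ she moves north to $\dir{NE}_\Delta$, which she meets at $(L'+t_k,t_{k+\Delta})$. Her value is now $k+\Delta$, and she continues west to $\dir{NW}$.

The rays $\dir N_{3d}$ and $\dir{NE}_{3d}$ end at the square reached by a queen whose value was zero. A black pawn, the \emph{cap}, stands just beyond each of them.

\subsection{The marker}

Put $a=\ell+20$, and consider the squares
$$\begin{array}{lll}
Z=C+(10,10), & A=D+(a,a), & r=A+(0,10),\\
r'=A+(30,10), & u_1=(x_0,y_0), & u_2=u_1+(4\ell,0),\\
u_3=A+(60,-60), & u_4=u_3+(30,0), & u_5=u_3+(4\ell,0).
\end{array}$$
The corner windows at $C$ and $D$, which we also call $C$ and $D$, end at $C+(100n,100n)$ and at $A$. The remaining ports $F,F',G_1,\dots,G_5$ are the vertical windows ending at $r,r',u_1,\dots,u_5$. The first two $G_i$ rise from the north side, and the others, with $F$ and $F'$, rise from the terrace.

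The \emph{ramp} is the empty half-line on $x+y=L+20$ that runs northwest from $u_3$. It passes through $A$, $Z$ and $u_1$. Its squares outside $\Omega$ are
$$m_j=(x_0-j,\,y_0+j),\qquad j\ge1 .$$
The marker normally rests on one of these. A white pawn stands directly south of $Z$.

The rook $R$ has \emph{stations} $r$ and $r'$, joined by a channel. The sweeper has stations $u_1,\dots,u_5$. Besides the ramp, she has straight channels $u_1u_2$, $u_2u_5$ and $u_3u_5$, the last passing through $u_4$.

To \emph{mine} a square of a vertical window is to put a white pawn one step southwest of it. We mine the square where the ramp crosses $G_2$. To mine a square of a horizontal window, we put a white pawn diagonally below it, on the side away from $\Gamma$, and a black \emph{reserve rook} directly south of that pawn.

\subsection{The pilot and the timetable}

One instruction is executed in three revolutions of the king, each beginning shortly before $\dir{NW}$. In each revolution, the table below lists certain ports together with the piece that is \emph{due} there. Here $\Delta_1$ and $\Delta_2$ are the operations of the instruction. Every port not listed is to be served by the pilot.

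\begin{center}\small
\begin{tabular}{l|l|l|l}
 & first revolution & second revolution & third revolution\\ \hline
every & $\dir N_{\Delta_1}$: $Q_1$ & $\dir{NE}_{\Delta_2}$: $Q_2$ & $\dir{NW}$: $Q_2$\\
instruction & $\dir{SE}$: $Q_2$ & $\dir S$: $Q_1$ & $\dir E$: $Q_1$\\
 & $\dir W$: $Q_1$ & & $\dir{SW}$: $Q_2$\\ \hline
instructions other & $F,F'$: $R$ & $F,F'$: $R$ & $F,F'$: $R$\\
than the reset & $G_4,G_5$: $U$ & $G_4,G_5$: $U$ & $G_4,G_5$: $U$\\ \hline
the reset & $F$: $R$ & $D$: $M$, moving to $A$ & $G_1,G_2$: $U$\\
 & $G_4,G_5$: $U$ & $F$: $M$, by discovery & $F,F'$: $R$\\
 & & $F'$: $R$ & $G_5$: $U$\\
 & & $G_3$: $U$ &
\end{tabular}
\end{center}

During the reset, then, the rook remains on $r$ after the first revolution, and the marker comes back along the ramp to $A$, in front of it. When the king next reaches $F$, the marker leaves with a discovered check and may travel as far as black likes. The sweeper then passes along the ramp from $u_3$ to $u_1$, which is possible only if the marker is out of the way.

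The pilot enforces this timetable. The checkpoints are straight windows placed at distance $11$ on both sides of each convex vertex, at distance $\ell$ on both sides of each concave vertex, and at distance $10$ on both sides of each straight port. They extend to distance $100n$ from $\Gamma$.

A \emph{lane} is a pair consisting of an instruction and one of its three revolutions. We assign the lanes distinct offsets $h=100,200,\dots,100n$. Each lane has a station at distance $h$ from $\Gamma$ on every checkpoint; these stations are dark. Its stations on consecutive checkpoints are joined by channels, called \emph{links}, as follows.
\begin{enumerate}
\item If no port intervenes, a single link joins them. It is parallel to $\Gamma$, or diagonal if it crosses a concave corner.
\item At a convex corner, choose coordinates in which the stations are $(-11,h)$ and $(h,-11)$. If the pilot is to serve the port, two links join them through a station at $(h,h)$. Otherwise a single diagonal link joins them. This link is dark, so it contains no square of the light window that it crosses.
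\item At a straight port, if the pilot is to serve it, two diagonal links join them through a station on the port at distance $h+10$ from $\Gamma$. Otherwise a single straight link joins them, and its crossing with the port is mined.
\end{enumerate}
Notice that a lane always bends at a port which the pilot is to serve.

On the west side, between $\dir W$ and $\dir{NW}$, the lanes are interrupted by a \emph{switchboard}. It lets the pilot pass from $(I,1)$ to $(I,2)$, from $(I,2)$ to $(I,3)$, and from $(I,3)$ to $(J,1)$ whenever $J$ is a permitted successor of $I$. It allows no other passage.

To build it, use further checkpoints $100$ apart, with stations at the offsets $100i$ for $1\le i\le n^2$. Between two consecutive checkpoints, links can realize any relation on these levels that relates only equal or adjacent levels. Every relation on the $n$ lanes is a composite of such relations. Indeed, regard the levels as $n$ blocks of $n$. Move lane $i$ to block $i$ by adjacent transpositions, and let it spread to all levels of that block. Discard the $j$th level of block $i$ unless $i$ is related to $j$. Exchange the roles of $i$ and $j$ by adjacent transpositions, merge each block to a single level, and move block $j$ to lane $j$. The size of the switchboard depends only on $n$.

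\subsection{The starting position}

In $p_e$ the white king stands on a cell shortly after the switchboard, at least two steps from any window, and black is to move. The pilot is on the last checkpoint of the switchboard, in the first lane of the reset. Each rail rook, and the bishop $B$, stands at its last checking square before the king's cell in the cyclic order. The rook $R$ is on $r'$, the sweeper on $u_5$, and the marker on $m_2$. The queen $Q_2$ is on $\dir{SW}$ with value $0$, and $Q_1$ is on $\dir E$ with value $\code(e,\varnothing)$. Only the location of $Q_1$ depends on $e$.

The following facts are read off from the coordinates.

\begin{observation}\label{O.geometry}\
\begin{enumerate}
\item No station lies on or next to a channel other than those described as passing through it. A piece on a station can therefore move only along those channels.
\item The only windows that meet are $D$ and $F$, at $A$.
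\item The ramp meets $G_1$, $G_2$, $C$, $D$, $F$, $F'$, $G_3$ and the two checkpoints next to $C$, and no other window. The remaining channels of $R$ and $U$ meet windows only at their stations.
\item A line entering $\Omega$ is stopped by a pawn within two squares, unless it runs along a ray or the ramp.
\end{enumerate}
\end{observation}

For statement 3, the ramp crosses the two checkpoints next to $C$ at distance $31$ from $\Gamma$. At the following checkpoint it is already at distance $2\ell+61>100n$, and it stays beyond the lanes from there on. The channel $u_2u_5$ is parallel to the ramp, on $x+y=L+20+4\ell$, and it passes beyond the ends of all the windows between $G_2$ and $G_5$.

\section{The main line and its deviations}\label{S.play}

We begin with the counter queens. We allow the timetable to send a queen to $\dir N_{-d}$ or $\dir{NE}_{-d}$ even when this makes her value negative.

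\begin{lemma}\label{L.queens}
Suppose that the counter queens stand where the timetable last sent them.
\begin{enumerate}
\item Neither can move into $\Omega$ except along her own ray.
\item At a port where one of them is due, the other cannot serve.
\item The queen who is due can serve only by the move described in section~\ref{S.position}. That move is available unless her value is negative, or the operation is $3d$ and her value is not zero, or the marker is in the way.
\item A marker on $m_j$ is in the way exactly when $j=2k+1$ and $Q_1$ is moving to $\dir W$ with value $k$, or $j=2k+2$ and $Q_2$ is moving to $\dir{NW}$ with value $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to errors independent of $L$, the zeroth diamond has vertices
$$(L,\tfrac32L),\quad(-L,-\tfrac12L),\quad(L,-\tfrac52L),\quad(3L,-\tfrac12L),$$
and the zeroth rectangle is $[-\tfrac34L,\tfrac74L]\times[-\tfrac74L,\tfrac34L]$. A queen on a ray with direction $\theta$ has three other lines of movement, with outward normals $\theta$ and $\theta\pm45^\circ$. If her value is nonnegative, all three miss $\Omega$. This is clear from the coordinates, except for the northwest side of the diamond and the north side of the rectangle, which miss $\Omega$ by the choice of $v_0$ and $t_0$.

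A negative value is at least $-d$ and affects only the line of the queen's next move. That line is stopped by a pawn, on the north edge of $\Omega$ for $Q_1$ and on the east edge for $Q_2$. This proves statement 1, and shows that a queen with negative value cannot make her next move.

In the timetable, the ray at which one queen is due always makes an angle of $135^\circ$ with the ray of the other. It therefore makes an angle of at least $90^\circ$ with each of the other queen's three normals. It also begins on the inner side of each of her three lines. This remains true when her value is negative, since the ports concerned are then $\dir{SE}$ and $\dir S$. So the ray meets none of her lines, which is statement 2.

The queen who is due has to turn through $90^\circ$, and the same reasoning excludes all her lines but the intended one. The other queen is on the opposite side of $\Omega$ and does not obstruct her.

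The caps do not obstruct her either. Both lie in even rows and in columns not used by $Q_2$, whereas the north sides of the rectangles lie in odd rows. The cap of $\dir N_{3d}$ is dark, whereas the diamonds are light. The cap of $\dir{NE}_{3d}$ has $x+y=\frac52L+46d+44$, which is less than $2\nu+v_0=\frac52L+62d+18$, so it lies inside the zeroth diamond. A queen arriving with positive value meets the line of $\dir N_{3d}$ or $\dir{NE}_{3d}$ beyond the cap and gives no check. This proves statement 3.

Finally, outside $\Omega$ the ramp crosses only the northwest sides of the diamonds and the north sides of the rectangles. The square $m_j$ has $y-x=y_0-x_0+2j$ and $y=y_0+j$, which gives statement 4.
\end{proof}

In the \emph{main line}, white always advances, and black checks with the rail rooks and serves each window according to the timetable. Black's only choices are the pilot's route through the switchboard and the square of the ramp to which the marker departs at each reset. The main line ends if the prescribed check is impossible.

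\begin{lemma}\label{L.main}
In the main line, the cell ahead of the king is never attacked. If the main line is infinite, then the pilot's lanes describe an infinite run of the program, and after each reset one of the counters omits some value until the next reset.
\end{lemma}

\begin{proof}
A cell can be attacked only from its stop or its window. The rail rooks, the bishop $B$ and the pilot move on before the king returns. Each counter queen leaves her ray when the king is a quarter turn short of it. The sweeper either alternates between $u_4$ and $u_5$ or makes the tour $u_5,u_3,u_1,u_2,u_5$, and by the table she leaves each station before its port recurs. The rook $R$ alternates between $r$ and $r'$, except during the reset, when the marker shields $F$ from it by the time the king returns.

The marker leaves $A$ before the king returns to $D$. If it departs to a square of the ramp inside $\Omega$, then the sweeper cannot reach $u_3$ or cannot pass from $u_3$ to $u_1$. The main line then ends no later than $G_1$, before the king reaches $C$ or $D$. Otherwise the marker rests on some $m_j$ until the next reset, and there it attacks no cell.

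In an infinite main line, the switchboard allows only permitted successors. By lemma~\ref{L.queens}, the values of the queens undergo the prescribed operations, and all of these are allowed. During every instruction, $Q_1$ moves to $\dir W$ and $Q_2$ moves to $\dir{NW}$ with their new values. The marker on $m_j$ thus forbids one value of one counter.
\end{proof}

We next show that white gains nothing by leaving the main line.

\begin{lemma}\label{L.black}
Suppose that black follows the timetable along a run of the program, placing the marker on squares $m_j$ that obstruct none of the moves required. Whatever white does, black can continue to follow the run, checking on every move, until the run ends or white is checkmated.
\end{lemma}

\begin{proof}
None of the prescribed checks can be answered by a capture, and by lemma~\ref{L.corridor} the king can only advance. The remaining possibility is to interpose a pawn. A white pawn can step onto a window only at a mine on $\dir E$ or $\dir W$, or at $Z$.

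If white interposes on $\dir E$ or $\dir W$, the reserve rook behind the pawn captures it with check. White may repeat this with nearer pawns, but must eventually advance. The reserve rooks obstruct no link or move in the timetable, and black leaves them on the ray. When the king next reaches the cell before that port, he cannot advance, and the rail rook's check is mate.

If white interposes at $Z$, the marker captures with check. The sweeper is never on the ramp when the king is at $C$, so the way is clear. If the marker is due at $D$ in the same revolution, it goes on to $A$ and play continues as before. Otherwise black leaves it on $Z$. It obstructs nothing there, since the sweeper uses the ramp only just after the marker's departure from $A$. The king is then mated on the cell before $C$ in the next revolution.
\end{proof}

It remains to show that black gains nothing by leaving the main line. Here the pawn below $Z$ has its use: it tests whether the marker is still on the ramp. White's strategy is to apply the first of these rules that fits.
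\begin{enumerate}
\item If not in check, give mate.
\item Capture an intruding piece with the king, and capture a checking piece on a mined square with the pawn.
\item If the pilot is checking from her station on $C$ and the marker is not on the ramp, interpose at $Z$.
\item Advance.
\end{enumerate}

\begin{lemma}\label{L.white}
Under this strategy, every play from $p_e$ is won by white or is an infinite main line.
\end{lemma}

\begin{proof}
We may assume that black checks whenever he can. Say that the marker is \emph{astray} if it has been captured, or if it stands off the ramp on $D$ or on $\dir{NW}$. Call a position \emph{orderly} if every piece is where the timetable last sent it, with the following exceptions:
\begin{itemize}
\item any of $Q_1$, $Q_2$, $U$ may have been captured;
\item the marker may be astray;
\item if the marker has served $\dir{NW}$ in place of $Q_2$, she may have been left on her northeast ray.
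\end{itemize}
We prove by induction along the corridor that either white wins or the position stays orderly. We prove at the same time that if the marker goes astray, then white wins at or just after the next visit to $C$.

The cell ahead of the king remains unattacked, as in lemma~\ref{L.main}. Indeed, a marker that strays onto $D$ does so when the king is at $F$, and one that strays onto $\dir{NW}$ does so when he is at $\dir{NW}$. In either case the king reaches $C$ before any cell attacked by the marker or by a queen left behind. He also reaches $C$ before any visit to $F$ at which a missing marker should have shielded him.

\smallskip
\emph{The available checks.} We use observation~\ref{O.geometry}. The sweeper is on the ramp only from $G_3$ until the following $G_2$. The ports $C,D,F,F'$ and the two checkpoints crossed by the ramp are visited outside this interval, so she can never serve them. A reserve rook cannot reach a window while its white pawn is in place. The rook $R$ can serve only straight windows, and the marker only corner windows.

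From the ramp, the marker can reach $C$ and $D$ by moving along it, and possibly $\dir{NW}$ by moving across it. No other corner window is accessible to it. When astray, it can serve no further window before $C$, nor $C$ itself. On $\dir{NW}$, its other line meets no corner window. On $D$, its other line is blocked within a few squares, because the ramp is the only light diagonal channel that crosses $D$.

It follows, with lemma~\ref{L.queens}, that only $B$ can serve an inward window. Only the pilot can serve a checkpoint, and only along a link. At a port, the pilot can check only by following her link, and the only other candidates are these:
\begin{center}
\begin{tabular}{c|c|c|c}
rays & $\dir{NW}$, $C$, $D$ & $F$, $F'$ & $G_1,\dots,G_5$\\ \hline
$Q_1$, $Q_2$ & $M$ & $R$ & $U$
\end{tabular}
\end{center}
The only discovered check is the one at $F$ during the reset. The first window after any port is a checkpoint, and none of these other pieces can reach it after serving that port. For the counter queens this is because they land outside $\Omega$.

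By lemma~\ref{L.corridor}, the only remaining deviation is an intrusion by the piece that has just served a window. That piece is unprotected. The king captures it, thereby stepping back to the window's cell, and black must serve the window again with another piece. We now consider each kind of window.

\smallskip
\emph{Inward windows and checkpoints.} Only one piece can serve, and only as in the main line. If it then intrudes, black has no further check.

\smallskip
\emph{A port that the pilot is to serve.} Suppose that the king has left the port for good and the pilot is not on her station there. Then she has been captured, or she is still on the preceding checkpoint. In the second case she cannot reach the next checkpoint in one move, because her lane bends at the port. Either way, black has no check at that checkpoint. If she is on her station, then any other piece that served this port has intruded and been captured, and the position is orderly.

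\smallskip
\emph{A port at which another piece is due.} At a corner the pilot cannot serve at all. At a straight port she can serve only on the mine. White captures her there, and the capturing pawn blocks the window closer to the king than any square another black piece can reach. This includes the reserve rook, whose file is on the far side of the mine. Black then has no check.

So, by lemma~\ref{L.queens} and the list above, the port must be served by the piece that is due, with its prescribed move, apart from three possibilities.
\begin{itemize}
\item At $G_2$, the sweeper may stop on the mined square of the ramp. She is captured, and black's only remaining check is the pilot's on her own mine.
\item At $F$ during the reset, the marker may leave along $D$ instead of the ramp. It is then astray.
\item At $\dir{NW}$, the marker may serve instead of $Q_2$. It is then astray.
\end{itemize}
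If the serving piece intrudes, the only port with a second candidate other than the pilot is $\dir{NW}$. There the two candidates are $Q_2$ and the marker, and using both leaves the marker astray. So in every case white wins or the position remains orderly.

\smallskip
\emph{The test at $C$.} Suppose that the marker is astray when the king reaches $C$, or is captured there. The pilot must serve $C$ from her station, which lies beyond $Z$, and white interposes. Neither the marker nor the sweeper is on the ramp, so black's only check is to capture on $Z$ with the pilot. From $Z$ she can serve the next checkpoint only where it crosses the ramp. From there she cannot reach the checkpoint after it, and if she intrudes at either stage she is captured. So white wins. This completes the induction.

\smallskip
Now consider a play that white does not win. It is infinite and orderly throughout, and the marker is never astray. Each of $Q_1$, $Q_2$ and $U$ is due at some port during every instruction, and no other piece can take her place, so none of them is ever captured. There are therefore no intrusions, and the play is a main line.
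\end{proof}

\section{The omega one of chess and the winning-position problem}\label{S.consequences}

\begin{proof}[Proof of theorem \ref{T.trees}]
White's strategy is computable. By lemmas~\ref{L.white} and~\ref{L.main}, a play that it does not win is infinite and describes an infinite run, in which after each reset a counter omits some value until the next reset. By lemma~\ref{L.program}(2), this run resets infinitely often. By lemma~\ref{L.program}(1), the counters at the resets give an infinite branch of $T_e$. This proves statement 3. It also shows that white never loses, and that white wins when $T_e$ is well-founded.

Say that black \emph{stands at} $\sigma\in T_e$ if he has followed the timetable, the counters are $(\code(e,\sigma),0)$, and he is about to give the discovered check of a reset. From $p_e$ he comes to stand at the root. The marker's initial square $m_2$ does not hinder him, since the marker leaves it before $Q_2$ first moves to $\dir{NW}$.

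Suppose that black stands at $\sigma$, and let $\tau$ be a child of $\sigma$. Choose a finite run leading to the reset with counters $(\code(e,\tau),0)$. Black sends the marker to $m_j$, where $j>2k+2$ for every counter value $k$ in that run. By lemmas~\ref{L.queens} and~\ref{L.black}, he then either checkmates white or comes to stand at $\tau$. If $T_e$ has an infinite branch, black can follow it and so avoid losing. This proves statement 2.

If $T_e$ is well-founded, let white play optimally. White is then never checkmated, and the value strictly decreases between black's standing at $\sigma$ and his standing at $\tau$. Since $\tau$ was an arbitrary child, induction on rank shows that the value is at least $\rank(\sigma)$ whenever black stands at $\sigma$. This proves statement 1.
\end{proof}

We use the following classical facts; see \cite{Sa}. There is a uniformly computable sequence of trees $T_e$ such that
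$$\mathrm{WF}=\{e: T_e\text{ is well-founded}\}$$
is $\Pi^1_1$-complete, and hence is not $\Sigma^1_1$. For each $\alpha<\ck$, the set of $e\in\mathrm{WF}$ for which $T_e$ has rank less than $\alpha$ is hyperarithmetic. The set of $e$ for which $T_e$ has a hyperarithmetic branch is $\Pi^1_1$. Apply theorem~\ref{T.trees} to this sequence, and let $N$ be the common number of pieces in the positions $p_e$.

\begin{proof}[Proof of theorem \ref{T.main}]
Since $\mathrm{WF}$ is not hyperarithmetic, the ranks of the well-founded $T_e$ are unbounded in $\ck$. So are the values of the positions $p_e$.

Suppose that a position has value $\alpha>\gamma$. Then some position reachable from it has value in the interval $[\gamma,\alpha)$. To see this, let black, if it is his turn, move to a position with value greater than $\gamma$, and then let white move optimally. By induction on $\alpha$, some reachable position has value exactly $\gamma$. The number of pieces never increases during play, so every computable ordinal is the value of a position with at most $N$ pieces. The upper bound of \cite{EH} now gives $\omega_1^{\Ch}=\ck$.
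\end{proof}

Together with \cite[Corollary 1]{BT}, this proves the whole of the Evans--Hamkins conjecture. The next corollary answers Stanley's question and confirms the conjecture of \cite{BHS}.

\begin{corollary}\label{C.complete}
The set of finite positions from which white can force checkmate is $\Pi^1_1$-complete. In particular, it is undecidable, and it is not even hyperarithmetic. This holds already for a family of positions that differ only in the location of one queen.
\end{corollary}

\begin{proof}
White can force checkmate exactly when every black strategy loses to some finite sequence of white moves. This is a $\Pi^1_1$ condition, and the map $e\mapsto p_e$ reduces $\mathrm{WF}$ to it.
\end{proof}

Evans and Hamkins found a drawn position in which white defeats every computable strategy, and Bolan and Tsevas extended this to hyperarithmetic strategies. Both examples are infinite, but finitely many pieces are enough.

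\begin{corollary}\label{C.hyp}
There is a finite position that is a draw, but from which a computable strategy for white defeats every hyperarithmetic strategy for black.
\end{corollary}

\begin{proof}
The complement of $\mathrm{WF}$ is not $\Pi^1_1$. So some $T_e$ has an infinite branch but no hyperarithmetic one, and the position $p_e$ is a draw. A hyperarithmetic strategy played against white's computable strategy produces a hyperarithmetic play. Such a play cannot compute a branch of $T_e$, so white wins it.
\end{proof}

\section{Finite positions in three dimensions}\label{S.three}

We follow the three-dimensional rules of \cite{EH}. Rooks move along the three axes, bishops along the diagonals of the coordinate planes, queens in both ways, and kings one step in a queen's direction. Pawns advance along the $y$-axis and capture on the four forward diagonals. For knights we take the usual move in any coordinate plane. Let $\omega_1^{\Ch_3}$ be the supremum of the values of finite positions in this game. The corresponding supremum for computable infinite positions was shown in \cite{EH} to be $\ck$.

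\begin{theorem}
Theorems~\ref{T.main} and~\ref{T.trees} and corollaries~\ref{C.complete} and~\ref{C.hyp} hold for infinite three-dimensional chess. In particular,
$$\omega_1^{\Ch_3}=\ck .$$
\end{theorem}

\begin{proof}
Place $p_e$ in the plane $z=0$, and call a square even or odd according to the parity of $x+y+z$. Fill the squares over $\Omega$ with $0<|z|\le10$ with black pawns, making three exceptions. The odd squares within distance $2$ of a cell hold black bishops. The squares $c+(0,1,\pm1)$, for each cell $c$, are empty. The empty chamber around the white knight extends to $|z|\le3$.

White's mate threat is unaffected. The white king cannot leave the plane. His odd neighbors off the plane hold protected bishops, and each even neighbor $w$ in layer $\pm1$ is guarded by the pawn at $w+(0,1,\pm1)$ in layer $\pm2$. The new captures available to the white pawns answer no check.

Black has no new checks. The added bishops are odd and the cells are even. The wall knights have no empty squares to go to off the plane. Every line leaving the plane from a cell is blocked within two steps, with further pawns behind the obstruction. The only empty squares on the visible parts of these lines are among the squares $c+(0,1,\pm1)$. No pawn can advance to one of these, since the square north of it holds a bishop. A rail rook can reach one, but attacks no cell from there. A free piece can reach one only from within distance $2$ of the corridor. In our analysis a free piece survives there only as a marker astray near $D$, when the king is far away.

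Thus the checks and the replies to them are the same as in the plane, and every other black move still allows mate in one. The arguments of sections~\ref{S.play} and~\ref{S.consequences} apply unchanged.
\end{proof}

We have made no attempt to economize on pieces, and our number $N$ is very large. We do not know how few pieces suffice for values unbounded in $\ck$, or for undecidability.

\end{document}
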